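\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{introquestion}[introtheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

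\begin{document}

\title{Ind-smooth valuation rings and local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local uniformization implies that valuation rings over a perfect field are filtered colimits of smooth algebras. Over an infinite perfect field, we prove that the two conjectures are equivalent for valuations of rational rank one, in every dimension and characteristic. For arbitrary valuations we prove the same equivalence with a normal crossings boundary. The uniformization obtained includes monomialization. The main tool is a product decomposition of a valued function field along a Hasse--Schmidt derivation, which is a valuative counterpart of Ephraim's decomposition along an isosingular locus.
\end{abstract}

\maketitle

Let $k$ be a perfect field. A \emph{valued function field} is a finitely generated extension $K$ of $k$ together with a valuation ring $\cO_K\supset k$ of $K$. We call $K$ \emph{uniformizable} if every finite set $Z\subset\cO_K\setminus\{0\}$ lies in a regular local ring, essentially of finite type over $k$, with fraction field $K$ and dominated by $\cO_K$, in which the elements of $Z$ are units times monomials in one regular system of parameters. The basic result is due to Zariski. In this form it follows from Hironaka's theorem.

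\begin{theorem*}[\cite{Zar40,Hir64}]
In characteristic $0$ every valued function field is uniformizable.
\end{theorem*}

In positive characteristic this is known for Abhyankar valuations \cite{KK05} and in dimension at most three \cite{CP19,CJS20}. Regular models also exist after a purely inseparable extension of $K$ \cite{Tem13}. For many applications a consequence of local uniformization is enough, namely that $\cO_K$ is \emph{ind-smooth}: a filtered colimit of smooth $k$-algebras. This weak form is open as well; see \cite[\S4]{AD21} and \cite{Pop20} for special cases. It appears to ask for much less, because the smooth algebras may have any dimension and need not inject into $\cO_K$. Other weak forms are discussed in \cite[\S2]{ADF23}.

The goal of this paper is to recover local uniformization from ind-smoothness. We take our cue from the work of Chiu and Hauser \cite{CH21} on Ephraim's isosingular loci \cite{Eph78}. They prove that such a locus is smooth by moving a given point to a general one. In characteristic $0$ they split it off as a factor by means of derivations, and they suggest Hasse--Schmidt derivations as a substitute in characteristic $p$. We carry out analogues of both steps with a valuation in place of the point.

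Write $\kappa_K$ for the residue field, $\Gamma_K$ for the value group and $r(K)$ for the rational rank of $\Gamma_K$. Put
\[
 a(K):=r(K)+\trdeg\kappa_K,\qquad d(K):=\trdeg K-\trdeg\kappa_K .
\]
The valuation is \emph{Abhyankar} if $a(K)=\trdeg K$. A \emph{model} of $K$ is a finitely generated $k$-algebra $C\subset\cO_K$ with fraction field $K$ such that $\kappa_K$ is algebraic over the image of $C$. Its local ring at the center has dimension $d(K)$. A real-valued function field $K$ is \emph{liftable} if, for at least one model $C$, the inclusion factors as
\[
 C\longrightarrow A\longrightarrow\cO_K
\]
with $A$ smooth over $k$, of any dimension. If $r(K)\geq2$, we require in addition that some $r(K)$ elements of $C$ with rationally independent values become units times monomials at the center of $A$. No such condition is imposed if $r(K)=1$.

Our first result splits off a line. Let $K(u)$ denote the Gauss extension of $K$, in which $u$ is a unit with transcendental residue.

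\begin{introtheorem}\label{t:A}
Let $k$ be an infinite perfect field. Let $K$ be a liftable real-valued function field whose valuation is neither discrete nor Abhyankar. Then the henselization $K(u)^h$ contains a function field $F$ and an element $t$, transcendental over $F$, such that
\[
 K(u)^h=F(t)^h,\qquad a(F)=a(K(u)),\qquad d(F)=d(K)-1 .
\]
\end{introtheorem}

Thus $K(u)$ becomes henselian rational over a field of smaller transcendence defect. Henselian rationality drives the results of \cite{KK09,Tem13,Kuh19}, where it is obtained over a suitably enlarged, for instance tame, ground field. In Theorem~\ref{t:A} no ramified or inseparable extension is made. This is what allows an induction, and it leads to our main result.

\begin{introtheorem}\label{t:B}
Let $k$ be an infinite perfect field.
\begin{enumerate}
\item The following statements about the valued function fields $K/k$ of rational rank one are equivalent:
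\begin{enumerate}
\item every $K$ is uniformizable;
\item every $\cO_K$ is ind-smooth over $k$;
\item every $K$ is liftable.
\end{enumerate}
\item Every valued function field over $k$, of any rank, is uniformizable if and only if every real-valued function field over $k$ is liftable.
\end{enumerate}
For each $d$, both assertions remain true if only fields with $d(K)\leq d$ are considered.
\end{introtheorem}

So to prove local uniformization one may give up birationality and all control of the dimension, and it is enough to treat a single model of each valued field. In rational rank one, monomialization comes for free. In the first open dimension the equivalence holds for each valuation separately.

\begin{introcorollary}\label{c:C}
Let $K$ be a real-valued function field over an infinite perfect field with $d(K)\leq4$, for instance the function field of a fourfold. Then $K$ is uniformizable if and only if it is liftable. If $r(K)=1$, this holds if and only if $\cO_K$ is ind-smooth.
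\end{introcorollary}

The proof of Theorem~\ref{t:A} restricts the Taylor expansion on $A$ to a line. The resulting Hasse--Schmidt derivation preserves the valuation up to a critical radius, and the main point is that it can be inverted slightly beyond that radius. For Theorem~\ref{t:B} we uniformize the generic point of a disc in the $t$-line and translate the result back. Induction on the transcendence defect, and the passage from a point to the generic point of a slightly larger disc, go back to Temkin \cite{Tem13} and Kedlaya \cite{Ked11}. The ascent along unramified extensions is as in \cite{KK05,KK09}.

We do not prove local uniformization in positive characteristic, nor ind-smoothness. We also need the boundary when $r(K)\geq2$, for the reason shown in Example~\ref{ex:frame}. This leaves the following question.

\begin{introquestion}\label{q:D}
If every valuation ring over $k$ is ind-smooth, is every real-valued function field of rational rank at least two liftable?
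\end{introquestion}

\subsection*{Conventions}
From now on $k$ is infinite and perfect. Real valuations are written multiplicatively, so that $\Gamma_K=|K^\times|$. The maximal ideal of $\cO_K$ is $\fm_K$. A finite extension of valued fields is \emph{unramified} if it lies in the strict henselization. We use the following standard facts; see \cite{KN14} for (V3).
\begin{enumerate}
\item[(V1)] For an extension $L/K$ one has $0\leq a(L)-a(K)\leq\trdeg(L/K)$.
\item[(V2)] For a real valuation, $K^h$ is the separable closure of $K$ in its completion.
\item[(V3)] A finite extension $L/K$ is unramified if and only if $L=K(\alpha)$, where $\alpha$ is a root of a monic $P\in\cO_K[X]$ with $P'(\alpha)\in\cO_L^\times$. One can take for $P$ the minimal polynomial. Then $\cO_L$ is a localization of $\cO_K[\alpha]$, and $\Gamma_L=\Gamma_K$. Moreover $L\subset K^h$ if and only if one can choose $\alpha\in\fm_L$.
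\item[(V4)] For $h\neq0$ in the Gauss extension $K(u)$, one has $|h(\lambda)|=|h|$ for all but finitely many $\lambda\in k$.
\end{enumerate}
The \emph{center} of a map $A\to\cO_K$ is the preimage of $\fm_K$. A finite subset $Z$ of a smooth algebra $A$ is \emph{monomial} at a prime if its elements are units times monomials in one regular system of parameters there. As $k$ is perfect, this means that, after inverting an element outside the prime, there are \'etale coordinates $y_1,\ldots,y_N$ on $A$ such that each element of $Z$ is a unit of $A$ times a monomial in the $y_j$. Then $Z$ is monomial at every prime of $A$. A \emph{chart} of $K$ is a smooth $k$-algebra $A\subset\cO_K$ with fraction field $K$. So $K$ is uniformizable if and only if every finite $Z\subset\cO_K\setminus\{0\}$ is monomial at the center of some chart.

\section{Hasse--Schmidt derivations and proof of Theorem~\ref{t:A}}

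In this section $K$ is a real-valued function field. For $g=\sum g_it^i\in K[[t]]$ and $r>0$ put $\|g\|_r:=\sup_i|g_i|r^i$. Let $K\langle t\rangle_r\subset K[[t]]$ be the ring of series with $|g_i|r^i\to0$. The norm $\|\cdot\|_r$ is multiplicative on $K\langle t\rangle_r$. Letting $r'$ increase to $r$, one sees that it is multiplicative on all series of finite norm. The same holds in several variables.

For $0\neq g\in K\langle t\rangle_r$ let $\deg_r g$ be the largest $i$ with $|g_i|r^i=\|g\|_r$. This extends to a homomorphism $\deg_r\colon(\Frac K\langle t\rangle_r)^\times\to\Z$. The field $K(t)$ is dense in $\Frac K\langle t\rangle_r$, and the common residue field is $\kappa_K$ or a rational function field over $\kappa_K$. If $\|h-c\|_r<|c|$ for some $c\in K^\times$, then $\deg_rh=0$. Hence:
\begin{equation}\label{e:deg}
\text{if $\|h\|_r=1$ and $\deg_rh\neq0$, the residue of $h$ is transcendental over $\kappa_K$.}
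\end{equation}

\begin{definition}
A \emph{flow} on $K$ is a homomorphism of $k$-algebras $\Phi\colon K\to K[[t]]$ with $\Phi f\equiv f \bmod t$ whose image is algebraic over $K(t)$. It is \emph{small on $f\in K^\times$ at radius $r$} if
\[
 \Phi f\in K\langle t\rangle_r\qquad\text{and}\qquad\|\Phi f-f\|_r<|f| .
\]
By convention every flow is small at radius $0$.
\end{definition}

So a flow is an algebraic Hasse--Schmidt derivation. For fixed $r$, the elements on which it is small form a subgroup of $K^\times$. If $\Phi f\in K\langle t\rangle_r$, then $\Phi$ is small on $f$ at $r$ if and only if $\deg_r\Phi f=0$.

\begin{definition}
A \emph{frame} of $K$ is a finite set $G\subset\cO_K\setminus\{0\}$ such that the residues of its elements contain a transcendence basis of $\kappa_K/k$, and every homomorphism $\Gamma_K\to\Z$ that vanishes on all $|g|$, $g\in G$, is zero.
\end{definition}

If $r(K)=1$ and the valuation is not discrete, then $\Gamma_K$ is isomorphic to a non-cyclic subgroup of $\mathbb Q$. It has no nonzero homomorphism to $\Z$, so the second condition is empty. This is why no boundary is needed in rational rank one.

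We first produce a flow that moves the valuation without moving a frame.

\begin{lemma}\label{l:exist}
Let $K$ be as in Theorem~\ref{t:A}. There are a model $C$, a frame $G\subset C$ and a flow $\Phi$ such that:
\begin{enumerate}
\item $\Phi(C)\subset\cO_K[[t]]$;
\item $\Phi$ is small on $G$ at every radius $r<1$;
\item for some $f\in C\setminus\{0\}$ and some $r<1$, $\Phi$ is not small on $f$ at radius $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C\to A\to\cO_K$ as in the definition of liftability. Let $G$ consist of elements of $C$ lifting a transcendence basis of $\kappa_K$, together with the $r(K)$ distinguished elements if $r(K)\geq2$. Then $G$ is a frame, and it is monomial at the center of $A$. After localizing, $A$ is a domain with \'etale coordinates $y_1,\ldots,y_N$, and each $g\in G$ is a unit times a monomial in $y_1,\ldots,y_m$. We may assume that each $y_j$ with $j\leq m$ divides some $g$. Let $a_j\in\cO_K$ be the image of $y_j$, so that $a_j\neq0$ for $j\leq m$. By \'etaleness, $A\to\cO_K$ lifts uniquely to a homomorphism
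\[
 \Theta\colon A\to\cO_K[[T_1,\ldots,T_N]],\qquad
 \Theta y_j=\begin{cases}a_j(1+T_j)&j\leq m,\\ a_j+T_j&j>m.\end{cases}
\]
It is injective on $k[y]$, hence on $A$. The supremum $\|\Theta h\|$ of the absolute values of the coefficients therefore defines a real valuation on $\Frac A$.

This valuation is Abhyankar. Indeed, let $s$ be the rank of the group generated by $|a_1|,\ldots,|a_m|$. The vectors $n\in\Z^m$ with $|a^n|=1$ form a lattice of rank $m-s$. Let $n$ run through a basis of it. The residues of $\Theta(y^n)$ are nonzero multiples of $\prod_j(1+T_j)^{n_j}$. Together with the residues of $\Theta y_j$, $j>m$, they are algebraically independent in $\kappa_K(T)$. So $a(\Frac A)\geq s+(m-s)+(N-m)=N$.

The map $C\to A$ is injective, and by (V1) the restriction of this valuation to $K=\Frac C$ is Abhyankar too. It thus differs from $|\cdot|$. Since $\Theta f$ has constant term $f$ for $f\in C$, there is an $f\in C$ with $\|\Theta f\|>|f|$. Choose a homogeneous component $H$ of $\Theta f$ with $\|H\|>|f|$. As $k$ is infinite, there is $b\in k^N$ with $|H(b)|=\|H\|$.

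Let $\Phi\colon C\to\cO_K[[t]]$ be obtained from $\Theta$ by substituting $T=bt$. It sends nonzero elements to units of $K[[t]]$, so it extends to $K$. Its image is algebraic over $K(t)$, because $A$ is \'etale over $k[y]$ and the $y_j$ are sent into $K[t]$. For $g\in G$ we have $\Phi g/g\in1+t\cO_K[[t]]$, which gives (2). The coefficient $H(b)$ of $\Phi f$ gives (3).
\end{proof}

Smallness is a strict inequality. The next lemma shows that it nevertheless persists at the critical radius.

\begin{lemma}\label{l:closed}
Let $\Phi$ be a flow, let $\rho>0$, and let $C\subset K$ be a subring with fraction field $K$ and $\Phi(C)\subset K\langle t\rangle_\rho$. Assume that $\Phi$ is small on $C\setminus\{0\}$ at every radius $r<\rho$, and small on a frame $G$ at radius $\rho$. Then $\Phi$ is small on $K^\times$ at radius $\rho$.
\end{lemma}

\begin{proof}
Letting $r$ tend to $\rho$ gives $\|\Phi f\|_\rho=|f|$ for $f\in C$. So $\Phi$ embeds $K$ isometrically into $\Frac K\langle t\rangle_\rho$. The induced map of residue fields fixes a transcendence basis of $\kappa_K$, so its image is algebraic over $\kappa_K$. By \eqref{e:deg} we get $\deg_\rho\Phi f=0$ whenever $|f|=1$. Hence $f\mapsto\deg_\rho\Phi f$ induces a homomorphism $\Gamma_K\to\Z$. It vanishes on the values of $G$ and is therefore zero. Thus $\Phi$ is small on $C\setminus\{0\}$ at radius $\rho$, and this set generates $K^\times$.
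\end{proof}

To invert a flow we need a convergence criterion for algebraic series. It rests on the following case of the stability theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Kuh10}}]\label{t:stab}
Let $E$ be an algebraically closed real-valued field and $\rho>0$. Then $E(t)$, with the valuation $\|\cdot\|_\rho$, is a defectless field. In particular, every finite extension of $E(t)^h$ has an orthogonal basis over $E(t)^h$ that contains $1$.
\end{theorem}

\begin{lemma}\label{l:tails}
Let $g\in K[[t]]$ be algebraic over $K(t)$, with $\|g\|_\rho<\infty$. Assume that each nonzero tail $g_{\geq j}=\sum_{i\geq j}g_it^i$ is the sum of a polynomial and a series of norm less than $\|g_{\geq j}\|_\rho$. Then $g\in K\langle t\rangle_\rho$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_\rho$. Put $\mu_j:=\|g_{\geq j}\|$ and $\mu:=\lim\mu_j$, and suppose $\mu>0$. By assumption $\mu_j>\mu$ for all $j$, and there is a largest index $i\geq j$ with $|g_i|\rho^i=\mu_j$.

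Let $E$ be an algebraic closure of $K$, with an extension of the valuation. View $g$ in the valued fraction field of the ring of series of finite norm over $E$. By Theorem~\ref{t:stab}, $g$ has a best approximation in $E(t)^h$. The truncations of $g$ show that the error is at most $\mu$. Since $E(t)$ is dense in $E(t)^h$ and $\mu>0$, there are $P,Q\in E[t]$ with $Q\neq0$ and $\|g-P/Q\|\leq\mu$. Hence
\begin{equation}\label{e:coef}
 |(Qg)_n|\rho^n\leq\mu\|Q\|\qquad\text{for all }n>\deg P .
\end{equation}

Let $m:=\deg_\rho Q$ and $q:=\deg Q$. Choose $\delta<1$ with $|Q_l|\rho^l\leq\delta\|Q\|$ for $l>m$. Choose $j>\max(\deg P,q)$ with $\delta\mu_{j-q}\leq\mu$, and let $i\geq j$ be the largest index with $|g_i|\rho^i=\mu_j$. Consider the terms of
\[
 (Qg)_{i+m}\,t^{i+m}=\sum_{l=0}^{q}Q_lt^l\cdot g_{i+m-l}\,t^{i+m-l}.
\]
The term with $l=m$ has norm $\mu_j\|Q\|$. The terms with $l<m$ are strictly smaller, by the choice of $i$. Those with $l>m$ have norm at most $\delta\mu_{j-q}\|Q\|\leq\mu\|Q\|$. So the sum has norm $\mu_j\|Q\|>\mu\|Q\|$, which contradicts \eqref{e:coef}. Thus $\mu=0$.
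\end{proof}

A flow extends to a ring automorphism of $K[[t]]$ and of $K((t))$, by $\sum g_it^i\mapsto\sum\Phi(g_i)t^i$. We denote it again by $\Phi$, and put
\[
 F:=\Phi(K),\qquad N:=K(t)\cdot F\subset K((t)).
\]
The field $N$ is finite over $K(t)$. Comparing transcendence degrees, it is also finite over $F(t)=\Phi(K(t))$. Since $K((t))$ is separable over $K(t)$, it is also separable over $\Phi(K(t))$. Hence
\begin{equation}\label{e:sep}
 N/K(t)\quad\text{and}\quad N/F(t)\quad\text{are finite and separable.}
\end{equation}

\begin{proposition}\label{p:invert}
Let $\Phi$ be small on $K^\times$ at radius $\rho>0$. Then $N\subset F(t)^h$ for the valuation $\|\cdot\|_\rho$.
\end{proposition}

\begin{proof}
Write $\Phi=1+\Delta$ on $K[[t]]$. The additive map $\Delta$ raises the $t$-adic order and does not increase $\|\cdot\|_\rho$. So neither $\Phi$ nor $\Phi^{-1}=\sum(-\Delta)^n$ increases the norm, and both are isometries.

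Let $0\neq h\in K\langle t\rangle_\rho$, and let $h_0$ be the sum of its finitely many terms of largest norm. Smallness on the coefficients of $h_0$ gives $\|\Delta h_0\|_\rho<\|h\|_\rho$. Hence $\|h-\Phi h_0\|_\rho<\|h\|_\rho$, that is,
\begin{equation}\label{e:lead}
 \|\Phi^{-1}h-h_0\|_\rho<\|\Phi^{-1}h\|_\rho .
\end{equation}

Now let $f\in K$ and $g:=\Phi^{-1}f$. As $f$ is algebraic over $\Phi(K(t))$, the series $g$ is algebraic over $K(t)$. Its tail $g_{\geq j}$ equals $\Phi^{-1}h$ for
\[
 h=f-\sum_{i<j}\Phi(g_i)t^i\in K\langle t\rangle_\rho .
\]
By \eqref{e:lead}, Lemma~\ref{l:tails} applies, so $\|g_{\geq j}\|_\rho\to0$. Therefore $f$ is the limit of the polynomials $\sum_{i<j}\Phi(g_i)t^i\in F[t]$. So $N$ lies in the completion of $F(t)$, and we conclude by \eqref{e:sep} and (V2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Take $C$, $G$ and $\Phi$ from Lemma~\ref{l:exist}. Let $\rho$ be the supremum of the radii at which $\Phi$ is small on $C\setminus\{0\}$. Then $0\leq\rho<1$, and by Lemma~\ref{l:closed} the flow is small on $K^\times$ at radius $\rho$. For $f\in C$ the norm $\|\Phi f-f\|_r$ is continuous in $r<1$. So $\Phi$ is small on any given finite subset of $K^\times$ at all radii close enough to $\rho$.

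The field $N$ is generated by $K[t]$ and $\Phi(C)$, so it carries the valuation $\|\cdot\|_r$ for every $0<r<1$. For $h\in N^\times$ there are $c>0$ and $e\in\Z$ with $\|h\|_r=cr^e$ for all $r>\rho$ close to $\rho$. Hence
\[
 \cO^+:=\{h\in N\mid\|h\|_r\leq1\text{ for all $r>\rho$ close enough to $\rho$}\}
\]
is a valuation ring of $N$. If $\rho>0$, it is contained in the valuation ring of $\|\cdot\|_\rho$. If $\rho=0$, it is contained in that of the $t$-adic valuation. In both cases $N\subset F(t)^h$ for the coarser valuation. For $\rho>0$ this is Proposition~\ref{p:invert}. For $\rho=0$ it follows from \eqref{e:sep} and (V2), as $F(t)$ is $t$-adically dense in $K((t))$.

The decomposition group of a valuation is contained in that of any coarsening. So $N\subset F(t)^h$ holds for $\cO^+$ too. By (V3), $N$ is generated over $F(t)$ by an element $\alpha$ of the maximal ideal of $\cO^+$ which is a root of a monic polynomial $P$ over $\cO^+\cap F(t)$, with $P'(\alpha)$ a unit. These are finitely many conditions, so they hold for $\|\cdot\|_r$ when $r>\rho$ is close to $\rho$. By (V3) again, $N\subset F(t)^h$ for all these valuations.

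Choose $z_1,\ldots,z_{r(K)}\in K^\times$ with rationally independent values. As $\Gamma_K$ is dense in $\mathbb R_{>0}$, we can fix $r$ as above such that $r=|\theta|$ for some $\theta\in K$, and such that $\Phi$ is small on the $z_j$ at radius $r$. Give $N$ the valuation $\|\cdot\|_r$ and put $u:=t/\theta$. Then $K(t)=K(u)$ is the Gauss extension. It is dense in $N$, so $N\subset K(u)^h$ by \eqref{e:sep}. We obtain
\[
 K(u)^h=N^h=F(t)^h .
\]

It remains to compute the invariants of $F$. The elements $\Phi z_j$ show that $r(F)=r(K)$. Since $\Phi$ is small on $G$, the field $\kappa_F$ contains a transcendence basis of $\kappa_K$. Since $r>\rho$, there is $f\in C$ with $\deg_r\Phi f>0$. For suitable $m\geq1$ and $n\in\Z^{r(K)}$, the element $\Phi(f^mz^n)\in F$ has norm $1$ and positive degree. By \eqref{e:deg} its residue is transcendental over $\kappa_K$. Thus $\trdeg\kappa_F=\trdeg\kappa_K+1$, while $\trdeg F=\trdeg K$.
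\end{proof}

\section{The proof of Theorem~\ref{t:B} and generic translates}

The proof is by induction on $d(K)$. We begin with the two cases excluded from Theorem~\ref{t:A}, both of which are known.

\begin{theorem}\label{t:known}
A valued function field is uniformizable if its valuation is Abhyankar or discrete of rank one.
\end{theorem}

\begin{proof}
The first case is \cite[Theorem 1.1]{KK05}. Its hypothesis that $\kappa_K/k$ be separable holds because $k$ is perfect.

In the second case let $\pi$ be a uniformizer and $\Lambda:=k[\pi]_{(\pi)}$. The extension $\Lambda\subset\cO_K$ has ramification index one. It is separable on residue fields, and also on fraction fields, since in characteristic $p$ the element $\pi$ is not a $p$-th power in $K$. N\'eron's desingularization \cite[\S4]{Art69} then shows that every finitely generated $\Lambda$-subalgebra of $\cO_K$ with fraction field $K$ lies in a smooth $\Lambda$-subalgebra of $\cO_K$. At the center of the latter, $\pi$ is a regular parameter. Write each $z\in Z$ as a power of $\pi$ times a unit of $\cO_K$, and apply this to an algebra containing these units.
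\end{proof}

Next we show that uniformization ascends along unramified extensions and descends from the Gauss extension.

\begin{lemma}\label{l:ascent}
Let $L/K$ be finite and unramified. If $K$ is uniformizable, so is $L$.
\end{lemma}

\begin{proof}
Take $\alpha$ and its minimal polynomial $P$ as in (V3). Each $z\in Z$ has the form $z_0\,b(\alpha)/c(\alpha)$, with $z_0\in\cO_K$ and $b,c\in\cO_K[X]$ such that $b(\alpha)$ and $c(\alpha)$ are units. Choose a chart $A$ of $K$ that contains the coefficients of $P$ and of all $b,c$, and at whose center the $z_0$ are monomial. Then $A[\alpha]=A[X]/(P)$ is \'etale over $A$ at the center, and $Z$ is monomial in the local ring there.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $K$ be real-valued. If the Gauss extension $K(u)$ is uniformizable, so is $K$.
\end{lemma}

\begin{proof}
Let $n:=\trdeg K$, and let $Z\subset\cO_K\setminus\{0\}$ be a finite set that generates $K$. Take a chart $A\ni u$ of $K(u)$ such that $Z$ is monomial in regular parameters $y_1,\ldots,y_m$ at the center. The derivation $\partial=\partial/\partial u$ satisfies $|\partial h|\leq|h|$. It therefore induces a derivation $A\to\kappa_{K(u)}$ that kills $y_1,\ldots,y_m$ and sends $u$ to $1$. So $dy_1,\ldots,dy_m,du$ are linearly independent at the center. After localizing, $A$ has \'etale coordinates $y_1,\ldots,y_n,u$, and each $z\in Z$ is a unit times a monomial in the $y_j$.

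Apply (V4) to generators of $A$. For general $\lambda\in k$, the substitution $u=\lambda$ then defines a homomorphism $A\to\cO_K$ that fixes $Z$. It factors through a connected component $A_0$ of $A/(u-\lambda)$. This is a domain of dimension $n$, \'etale over $k[y_1,\ldots,y_n]$. Its image has fraction field $K$, so $A_0\to\cO_K$ is injective. Thus $A_0$ is a chart of $K$ on which $Z$ is monomial.
\end{proof}

The following lemma treats the line provided by Theorem~\ref{t:A}. Its first case is the counterpart of the smoothness argument in \cite{CH21}: a property that holds at a general point is carried to the given point by an automorphism.

\begin{lemma}\label{l:line}
Let $L=F(t)$ be a function field with a nontrivial real valuation, where $t$ is transcendental over $F$ and $a(L)=a(F)$. Assume that every real-valued function field $L'$ with $\Gamma_{L'}\subset\Gamma_L$ and $d(L')<d(L)$ is uniformizable. Then $L$ is uniformizable.
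\end{lemma}

\begin{proof}
The extension $\kappa_L/\kappa_F$ is algebraic and $\Gamma_L/\Gamma_F$ is torsion. In particular $\Gamma_F$ is nontrivial, and $F$ contains a frame of $L$. Let $Z\subset\cO_L\setminus\{0\}$ be finite.

\emph{Case 1: $\Gamma_F$ is dense.} Let $\mathcal P\subset F[t]$ be a set of numerators and denominators of the elements of $Z$. Consider the flow $\Phi\colon L\to L[[T]]$ that fixes $F$ and sends $t$ to $t+T$. Let $\sigma\leq|t|$ be the supremum of the radii at which it is small on $F[t]\setminus\{0\}$. By Lemma~\ref{l:closed} it is small on $\mathcal P$ at radius $\sigma$. So there is $\theta\in F$ with $s:=|\theta|>\sigma$ such that $\Phi$ is still small on $\mathcal P$ at radius $s$.

Let $L_s$ be the field $L$ with the valuation $|h|_s:=\|\Phi h\|_s$. Its value group lies in $\Gamma_L$. As $s>\sigma$, some $Q\in F[t]$ has $\deg_s\Phi Q>0$. Choose $m\geq1$ and $c\in F$ with $|cQ^m|_s=1$. By \eqref{e:deg} the residue of $cQ^m$ in $\kappa_{L_s}$ is transcendental over $\kappa_F$. Hence $d(L_s)<d(L)$, and $L_s$ is uniformizable.

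For $P\in\mathcal P$ write $\Phi P=\sum P^{[i]}T^i$, and put $e_{P,i}:=P^{[i]}\theta^i/P$ for $i\geq1$. Smallness gives $|P|_s=|P|$, so $Z\subset\cO_{L_s}$. It also gives
\[
 |P^{[i]}\theta^i|_s=\max_j\Big|\binom{i+j}{i}P^{[i+j]}\Big|\,s^{i+j}<|P|\qquad(i\geq1),
\]
so $|e_{P,i}|_s<1$. Choose a chart $A$ of $L_s$ that contains $Z$ and all $e_{P,i}$, and such that $Z$ is monomial at every prime of $A$.

For $\lambda\in k$ let $\tau_\lambda$ be the $F$-automorphism $t\mapsto t+\lambda\theta$ of $L$. By (V4), each $h\in L$ satisfies $|\tau_\lambda h|=|h|_s$ for all but finitely many $\lambda$. So for general $\lambda$ we have $\tau_\lambda(A)\subset\cO_L$ and $\tau_\lambda(e_{P,i})\in\fm_L$. Then $\tau_\lambda(A)$ is a chart of $L$, and $\tau_\lambda(Z)$ is monomial at its center. Finally,
\[
 P=\tau_\lambda(\tau_{-\lambda}P)=\tau_\lambda(P)\Big(1+\sum_{i\geq1}(-\lambda)^i\,\tau_\lambda(e_{P,i})\Big).
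\]
The last factor is a unit of the local ring of $\tau_\lambda(A)$ at the center. So each $z\in Z$ is $\tau_\lambda(z)$ times such a unit.

\emph{Case 2: $\Gamma_F$ is discrete.} Let $\pi$ be a uniformizer of $F$. We may assume $|t|\leq1$. The local ring of $\cO_F[t]$ at the center is regular of dimension two, with $\pi$ a regular parameter, and $\kappa_L$ is algebraic over its residue field. By Abhyankar's union lemma \cite[Lemma 12]{Abh56}, $\cO_L$ is the union of the iterated quadratic transforms of this ring along the valuation. These are regular of dimension two, and $\pi$ is monomial in each of them. Each $z\in Z$ divides a power of $\pi$ in $\cO_L$, hence in some transform $S$. So $Z$ is monomial in regular parameters $x,y$ of $S$.

It remains to pass to a ring essentially of finite type over $k$. Write $S$ as a quotient of $R=\cO_F[X_1,\ldots,X_m]_\fq$, which is regular of dimension $m+1$. The kernel is generated by elements $h_1,\ldots,h_{m-1}$ which, together with lifts $\tilde x,\tilde y$ of $x,y$, form a regular system of parameters of $R$. After multiplying by units, all of them lie in $\cO_F[X]$. Each $z\in Z$ is the image of a monomial in $\tilde x,\tilde y$ times a quotient $b/c$ with $b,c\in\cO_F[X]\setminus\fq$.

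By Theorem~\ref{t:known} there is a chart $A$ of $F$ containing the coefficients of all these polynomials. Let $R_0$ be the localization of $A[X]$ at the preimage of $\fq$. The elements $h_i,\tilde x,\tilde y$ are linearly independent in the cotangent space of $R_0$, because they are so in that of $R$. Hence $S_0:=R_0/(h_1,\ldots,h_{m-1})$ is a regular local ring in which $\tilde x,\tilde y$ are part of a regular system of parameters. Its fraction field has transcendence degree $\trdeg F+1$. The image of the local map $S_0\to S$ has fraction field $L$, so this map is injective. The ring $S_0$ is the required one.
\end{proof}

The field $F$ of Theorem~\ref{t:A} lies in $K(u)^h$, but not necessarily in $K(u)$. An approximation corrects this.

\begin{lemma}\label{l:approx}
Let $M$ be a function field with a nontrivial real valuation, and let $N\subset M^h$ be finite over $M$. Let $y=(y_1,\ldots,y_m)$ be a transcendence basis of $N/k$ such that $N/k(y)$ is unramified. Then there are transcendence bases $y'$ of $M/k$, arbitrarily close to $y$, such that $M/k(y')$ is unramified.
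\end{lemma}

\begin{proof}
We may assume $N\neq M$. Write $N=M(\alpha)$, with $|\alpha|<1$ and $P\in\cO_M[X]$ as in (V3). Write $y_i=Y_i(\alpha)/b$ with $Y_i\in\cO_M[X]$ and $b\in M^\times$. Let $B\subset\cO_N$ be the $k$-algebra generated by $\alpha$, by $P'(0)^{-1}$ and by the coefficients of $P$ and the $Y_i$. Define $\alpha_\nu\in M$ by
\[
 \alpha_1:=0,\qquad\alpha_{\nu+1}:=\alpha_\nu-P(\alpha_\nu)/P'(0).
\]
Induction gives $\alpha_\nu-\alpha\in\alpha^\nu B$. Put $y_i':=Y_i(\alpha_\nu)/b\in M$, so that
\begin{equation}\label{e:close}
 y'_i-y_i\in b^{-1}\alpha^\nu B .
\end{equation}
We show that $y'$ has the required property for all large $\nu$.

Write $N=k(y)(\beta)$, where $\beta$ is a root of $Q\in\cO_{k(y)}[X]$ as in (V3). Choose $c\neq0$ in $k[y,\beta]$ such that $U:=\Spec k[y,\beta,1/c]$ is \'etale over $\Spec k[y]$, and such that $b^{-1}$, the elements of $B$ and the coefficients of $Q$ are regular on $U$. Let $\Omega$ be a completed algebraic closure of $N$, and let $\xi\in U(\Omega)$ be the point given by $N\subset\Omega$. By the inverse function theorem, $y\colon U\to\A^m$ has a section $s$ through $\xi$, given by convergent power series on a closed polydisc $D\subset\Omega^m$ of some radius $\varepsilon$ around $y(\xi)$. We shrink $\varepsilon$, independently of $\nu$, so that along $s$:
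\begin{itemize}
\item the generators of $B$ have supremum norm at most $1$;
\item $\alpha$ and $b^{-1}$ have constant absolute value;
\item $\beta$ and the coefficients of $Q$ vary by less than $1$.
\end{itemize}
By the last condition and Hensel's lemma,
\begin{equation}\label{e:rat}
 s(D\cap H^m)\subset U(H)\quad\text{for every strictly henselian field }k\subset H\subset\Omega .
\end{equation}

By \eqref{e:close}, $y'$ is a $k$-morphism $U\to\A^m$. The analytic map $\psi:=(y'-y)\circ s$ has supremum norm at most $|\alpha|^\nu/|b|$ on $D$, which is less than $\varepsilon$ for large $\nu$. Then $\psi$ has Lipschitz constant less than $1$. In particular $y'$ is \'etale at $\xi$, so it is a separating transcendence basis of $N$.

Let $H\subset\Omega$ be the strict henselization of $k(y')$. The map $\eta\mapsto y'(\xi)-\psi(\eta)$ is a contraction of $D$ with fixed point $y(\xi)$. By \eqref{e:rat} it preserves $D\cap H^m$, and this set contains $y'(\xi)$. So $y(\xi)$ has coordinates in the completion $\widehat H$. Applying \eqref{e:rat} to $\widehat H$ gives $N\subset\widehat H$. As $N$ is separable algebraic over $k(y')$, (V2) yields $M\subset N\subset H$.
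\end{proof}

We can now carry out the inductive step.

\begin{proposition}\label{p:step}
Let $K$ be a liftable real-valued function field. Assume that every real-valued function field $L'$ with $\Gamma_{L'}\subset\Gamma_K$ and $d(L')<d(K)$ is uniformizable. Then $K$ is uniformizable.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:known} we may assume that the valuation is neither Abhyankar nor discrete. Let $M:=K(u)$, take $F$ and $t$ from Theorem~\ref{t:A}, and put $N:=M\cdot F(t)\subset M^h$. By assumption $F$ is uniformizable. So it has a chart with \'etale coordinates $y=(y_1,\ldots,y_n)$, and $F/k(y)$ is unramified. As $N\subset F(t)^h$, the extension $N/k(y,t)$ is unramified too. Moreover
\[
 a(k(y))=a(F)=a(M).
\]
This equality is witnessed by the values and residues of finitely many rational functions of $y$. It therefore persists under a small perturbation of $y$.

By Lemma~\ref{l:approx} there is a transcendence basis $(y',t')$ of $M$ such that $a(k(y'))=a(M)$ and $M$ is unramified over $L:=k(y')(t')$. Then $a(L)=a(k(y'))$, $\Gamma_L=\Gamma_K$ and $d(L)=d(M)=d(K)$. So $L$ is uniformizable by Lemma~\ref{l:line}. It follows that $M$ is uniformizable by Lemma~\ref{l:ascent}, and $K$ by Lemma~\ref{l:gauss}.
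\end{proof}

To pass to higher rank we use the theorem of Novacoski and Spivakovsky, applied to the local rings of dimension at most $d$ that are essentially of finite type over $k$. A valuation of $K$ is centered on such a ring with fraction field $K$ if and only if $d(K)\leq d$. Their result then reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{NS14}}]\label{t:NS}
If every real-valued function field with $d(K)\leq d$ is uniformizable, then so is every valued function field with $d(K)\leq d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:B}]
It suffices to treat the fields with $d(K)\leq d$, for each fixed $d$. If $K$ is uniformizable, then $\cO_K$ is the directed union of its charts, so it is ind-smooth. If $K$ is also real-valued, a suitable chart shows that it is liftable. If $\cO_K$ is ind-smooth, the inclusion of any model factors through a smooth algebra. This gives (a)$\Rightarrow$(b)$\Rightarrow$(c) and one direction of (2).

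For the converses, apply Proposition~\ref{p:step} by induction on $d(K)$. Trivial valuations, which include the case $d(K)=0$, are Abhyankar. In (1) the induction stays within rational rank at most one, because the proposition only involves subgroups of $\Gamma_K$. In (2) the induction uniformizes all real-valued function fields with $d(K)\leq d$, and Theorem~\ref{t:NS} gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:C}]
Let $d(L')\leq3$, and consider the local ring at the center of a model of $L'$ containing a given finite set $Z$. It is excellent of dimension at most three, so it has a resolution of singularities \cite[Theorem 1.1]{CP19}. By embedded resolution of excellent surfaces in a regular scheme \cite{CJS20}, the divisor of the product of the elements of $Z$ can be given simple normal crossings. So $L'$ is uniformizable. The claim now follows from Proposition~\ref{p:step} and the easy implications above.
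\end{proof}

\begin{remark}
Suppose that for every affine variety $X/k$ there is an open subset $U\subset X\times\A^m$, for some $m$, which surjects onto $X$ and has a resolution $\widetilde U\to U$. Let $X=\Spec C$ for a model $C$ of $K$. For general $\lambda\in k^m$, the map $\Spec\cO_K\to X\times\{\lambda\}$ lands in $U$, and its generic point lands in the locus over which $\widetilde U\to U$ is an isomorphism. By properness it lifts to $\widetilde U$. Theorem~\ref{t:B} then uniformizes all valuations of rational rank one. Resolution up to a smooth morphism is the subject of the preprint \cite{Hu25}, of which we make no use.
\end{remark}

We close with two examples showing that both conditions in the definition of a frame are needed in Section~1.

\begin{example}\label{ex:frame}
Let $K=k(\pi,x)$ be the Gauss extension of the $\pi$-adic valuation, and put $\Phi\pi=\pi$ and $\Phi x=x+tx^2$. This flow is small on $K^\times$ at every radius $r<1$. At radius $1$ it is still an isometry, but it moves the residue $\bar x$. The conclusion of Proposition~\ref{p:invert} fails there, since $\bar x$ has degree two over the residue field $k(\bar x+\bar t\bar x^2,\bar t)$ of $F(t)$.

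Now let $K=k(x,y)$, where $|x|,|y|<1$ are rationally independent, and put $\Phi x=x+t$ and $\Phi y=y$. Here $\kappa_K=k$. The flow is small on $K^\times$ at every radius $r<|x|$, but it is not small on $x$ at radius $\rho=|x|$. The map $f\mapsto\deg_\rho\Phi f$ induces a nonzero homomorphism $\Gamma_K\simeq\Z^2\to\Z$.
\end{example}

The boundary in the definition of liftability is used only to exclude such a homomorphism. In particular, the proof of Theorem~\ref{t:A} works without it whenever $\operatorname{Hom}(\Gamma_K,\Z)=0$. What stands between Theorem~\ref{t:B} and a positive answer to Question~\ref{q:D} is therefore the case of value groups having $\Z$ as a direct summand.

\end{document}
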